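\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}{Notation}
\newtheorem{Remark}{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\bc}{{\forall\vee\exists}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\trcl}{trcl}

\title{Tameness for set theory by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viale proved that set theory has the theory of $H_{\kappa^+}$ as its model companion, in a signature naming the $\Delta_0$-relations, the $\Delta_0$-functions and the lightface definable relations on $\pow{\kappa^{<\omega}}$. For $\kappa=\omega$, given class many Woodin cardinals, the $\Pi_2$-sentences of the companion are the provably forcible ones.

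We give a short proof. A single term of the signature maps $\pow{\kappa^{<\omega}}$ onto $H_{\kappa^+}$, and model completeness follows by substituting this term for each variable.

The original statement also describes the companion by consistency with the universal fragment of the theory. We show that this clause is false as printed. We prove it for Boolean combinations of universal sentences, the fragment used in Viale's later work.
\end{abstract}

\maketitle

This paper gives a short proof of the main result of \cite{TST}: in a natural definitional expansion of set theory, the sentences which provably hold in $H_{\kappa^+}$ form a model companion (Thm.~\ref{Thm:kappa}), and under large cardinals the companion for $\kappa=\omega$ is determined by forcing (Thm.~\ref{Thm:omega}). One clause of the original statements has to be corrected; see Remark~\ref{Rem:correction}.

We first fix the terminology and the signature.

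\begin{Notation}
The words \emph{universal}, \emph{existential} and $\Pi_2$ refer to prenex form, up to logical equivalence. For a theory $T$, we write $T_\forall$ for the set of its universal consequences, and $T_\bc$ for the set of its consequences which are Boolean combinations of universal sentences.

A theory is \emph{model complete} if all embeddings between its models are elementary. A model complete theory $T^*$ is the \emph{model companion} of $T$ if every model of either theory embeds into a model of the other. We take $T^*$ to be deductively closed, which makes it unique \cite[Section 3.2]{TZ}.
\end{Notation}

\begin{Notation}\label{Not:sig}
\leavevmode
\begin{itemize}
\item The signature $\tau_\ST$ consists of $\in$, constants $\emptyset$ and $\omega$, a predicate $R_\delta$ for each bounded $\in$-formula $\delta(\vec x)$, and a function symbol $f_\delta$ for each bounded $\in$-formula $\delta(y,\vec x)$.
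\item The signature $\sigma_\kappa$ adds a constant $\kappa$ and a predicate $S_\chi$ for each $\tau_\ST$-formula $\chi(\vec x)$.
\item Throughout, $P=\pow{\kappa^{<\omega}}$ and $H=H_{\kappa^+}$. The formula $\phi^Z$ results from $\phi$ by restricting its quantifiers to $Z$; its atomic formulae are left unchanged. $\Tot_\delta$ is the sentence $\forall\vec x\,\exists!y\,\delta(y,\vec x)$.
\item The theory $\ZFC^*_\kappa$ extends $\ZFC$ by saying that $\kappa$ is an infinite cardinal, that $\emptyset$ and $\omega$ have their usual meaning, that $R_\delta$ is equivalent to $\delta$, that $f_\delta$ has graph $\delta$ if $\Tot_\delta$ holds and is constantly $\emptyset$ otherwise, and that\footnote{Two points of reading. In \cite{TST} the expansion of an $\in$-model is declared to be unique, but no value is given to $f_\delta$ when $\Tot_\delta$ fails; we supply one. Also, \cite[Notation 2]{TST} displays the axiom for $S_\chi$ only for $\in$-formulae, while the introduction and the proofs of that paper use it for $\tau_\ST$-formulae, as we do.}
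\[
S_\chi(\vec x)\leftrightarrow \big(\vec x\in P\wedge\chi^P(\vec x)\big).
\]
\item $\sigma_\omega$ and $\ZFC^*_\omega$ are obtained by taking $\kappa$ to be $\omega$.
\end{itemize}
\end{Notation}

Thus in any model of $\ZFC^*_\kappa$ the graph of each function symbol is defined by a bounded formula. In a forcing extension, all symbols are interpreted anew by their definitions.

\begin{Theorem}\label{Thm:omega}
Suppose the $\sigma_\omega$-theory $T$ contains $\ZFC^*_\omega$ and asserts that there are class many Woodin cardinals. Then the model companion $T^*$ of $T$ exists, and the following are equivalent for each $\Pi_2$-sentence $\psi$:
\begin{enumerate}
\item\label{o1} $T_\bc+\theta+\psi$ is consistent whenever $\theta$ is a universal sentence consistent with $T$;
\item\label{o2} $T$ proves that $\psi^{H_{\omega_1}}$ is forced by some partial order;
\item\label{o3} $T\vdash\psi^{H_{\omega_1}}$;
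\item\label{o4} $\psi\in T^*$.
\end{enumerate}
\end{Theorem}

Apart from the forcing clause, this needs no large cardinals and holds for every $\kappa$.

\begin{Theorem}\label{Thm:kappa}
For every $\sigma_\kappa$-theory $T\supseteq\ZFC^*_\kappa$, the set of sentences
\[
T^*=\{\phi:\ T\vdash\phi^{H}\}
\]
is the model companion of $T$, and $T^*_\bc=T_\bc$. The following are equivalent for each $\Pi_2$-sentence $\psi$:
\begin{enumerate}
\item\label{k1} $\psi\in T^*$;
\item\label{k2} $T\vdash\psi^{H}$;
\item\label{k3} for every universal sentence $\theta$, the theory $T_\bc+\theta$ is consistent exactly when $T_\bc+\theta+\psi$ is.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Rem:correction}
These are Theorems 1 and 3 of \cite{TST}, with one change: the consistency clauses are printed there with $T_\forall$ in place of $T_\bc$. In that form the equivalences fail for every consistent $T$ (Proposition~\ref{prop:counter}). The passage to $T_\bc$ is the one Viale made later in \cite{AMC}. As $T_\forall\subseteq T_\bc$, the true half of the printed clause of \cite[Thm.~1]{TST}, namely that it holds of every $\psi\in T^*$, is contained in our statement.
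\end{Remark}

Theorem~\ref{Thm:omega} follows at once from Theorem~\ref{Thm:kappa} and generic absoluteness.

\begin{proof}[Proof of Thm.~\ref{Thm:omega}]
If $\theta$ is universal, then $T\vdash\neg\theta$ if and only if $\neg\theta\in T_\bc$. So $\theta$ is consistent with $T$ exactly when it is consistent with $T_\bc$. Theorem~\ref{Thm:kappa} therefore gives the companion and the equivalence of (\ref{o1}), (\ref{o3}) and (\ref{o4}). By Corollary~\ref{cor:genabs}, $T$ proves that no forcing changes the truth value of $\psi^{H_{\omega_1}}$. Hence (\ref{o2}) and (\ref{o3}) are equivalent.
\end{proof}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:comments} compares the argument with earlier work.
\item Section~\ref{sec:main} proves Thm.~\ref{Thm:kappa}.
\item Section~\ref{sec:counter} refutes the printed consistency clauses. Nothing else depends on it.
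\item Section~\ref{sec:aux} proves the forms of L\'evy's and Woodin's absoluteness theorems that we use.
\end{itemize}

\section{Comments on the proof}\label{sec:comments}

\subsubsection*{Earlier work}
Venturi and Viale \cite{VV} showed that the theory of $H_{\omega_1}$ is the model companion of the theory of $V$, assuming large cardinals, when the universally Baire sets are named. Viale treated arbitrary $\kappa$ and incomplete theories in \cite{TST}, and returned to the result in \cite{SPEC,AMC}. The last of these papers calls a model complete $T^*$ with $T^*_\bc=T_\bc$ the \emph{absolute model companion} of $T$.

The general plan, to name properties of codes and then apply L\'evy absoluteness, comes from these papers. Coding sets by well-founded trees is classical; see \cite[Section VII.3]{Simpson}. Lemma~\ref{lem:levy} is L\'evy's argument \cite{Levy}, extended to predicates on $P$ as in \cite{VV,TST}. Lemma~\ref{lem:woodin} is due to Woodin, and its proof is the induction of \cite[Thm.~4.7]{TST} with the extra predicates removed.

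\subsubsection*{What is simplified}
In \cite{TST} decoding is a partial map. One defines the set of well-founded extensional relations, expresses isomorphism and membership between them by quantifying over $P$, checks that isomorphism is a congruence, and interprets $H$ in the quotient. Our observation is that the collapse of the \emph{well-founded part} of a relation is a total function with a bounded graph. Decoding is therefore a term of $\tau_\ST$, and it may occur inside the formula $\chi$ of a predicate $S_\chi$. One substitution then replaces the whole interpretation. This does use the function symbols of $\tau_\ST$, which are absent from the signature of \cite{VV}.

The same substitution exhibits a sentence $\theta$ witnessing any failure of the consistency clause. So we need neither existentially closed models nor Kaiser hulls, and the only model theory used is the method of diagrams. Finally, the forcing clause is reduced to the language $\{\in\}$, so universally Baire sets do not appear. As in \cite{TST}, that clause relies on the stationary tower embedding.

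\section{The theory of $H_{\kappa^+}$ as a model companion}\label{sec:main}

The two lemmas of this section are proved in $\ZFC^*_\kappa$. We use L\'evy absoluteness in the form of Lemma~\ref{lem:levy}: $H$ is a $\sigma_\kappa$-substructure of $V$, and existential formulae with parameters in $H$ are absolute between $H$ and $V$.

\subsection{A term which maps $P$ onto $H$}

\begin{lemma}\label{lem:term}
There is a $\tau_\ST$-term $d(r)$ such that $H=\{d(r):r\in P\}$.
\end{lemma}

\begin{proof}
Write $s\lhd t$ if $s=t\cup\{p\}$ for some $p\in s\setminus t$. For finite sequences this says that $s$ extends $t$ by one entry. Let $\delta(g,r)$ be the bounded formula saying that $g$ is a function, $\dom(g)\subseteq r$, and for all $t\in r$:
\begin{enumerate}[(a)]
\item $t\in\dom(g)$ if and only if every $s\in r$ with $s\lhd t$ is in $\dom(g)$;
\item if $t\in\dom(g)$, then $g(t)=\{g(s):s\in r,\ s\lhd t\}$.
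\end{enumerate}

Every set $r$ has exactly one such $g$. For existence, let $\dom(g)$ be the set of $t\in r$ which begin no infinite $\lhd$-descending sequence in $r$, and define $g$ by the recursion (b). For uniqueness, let $g$ and $g'$ be solutions. By (a), (b) and induction on the rank of $g(t)$, each $t\in\dom(g)$ lies in $\dom(g')$ and satisfies $g'(t)=g(t)$. So $g\subseteq g'$, and symmetrically $g'\subseteq g$. Hence $f_\delta$ has graph $\delta$.

Let $e(g)=g(\emptyset)$ if $g$ is a function defined at $\emptyset$, and $e(g)=\emptyset$ otherwise. This is also a total function with a bounded graph, so it has a symbol in $\tau_\ST$. Put
\[
d(r)=e(f_\delta(r)).
\]
Since $P\subseteq H$ and $H$ is a substructure, $d$ maps $P$ into $H$. Given $a\in H$, fix an injection $i:\trcl(a)\to\kappa$ and let
\[
r=\{\langle i(a_1),\dots,i(a_n)\rangle:\ n\geq0,\ a=a_0\ni a_1\ni\dots\ni a_n\}\in P.
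\]
The function on $r$ sending $\langle i(a_1),\dots,i(a_n)\rangle$ to $a_n$ satisfies (a) and (b), so it is $f_\delta(r)$. Its value at the empty sequence is $a$. Thus $d(r)=a$.
\end{proof}

\subsection{Reduction to existential formulae}

\begin{lemma}\label{lem:subst}
For each $\sigma_\kappa$-formula $\phi(x_1,\dots,x_n)$, $n\geq0$, there is an existential $\sigma_\kappa$-formula $\phi^\exists(x_1,\dots,x_n)$ such that $\ZFC^*_\kappa$ proves
\[
\phi^\exists(\vec x)\leftrightarrow\big(\vec x\in H\wedge\phi^H(\vec x)\big).
\]
\end{lemma}

\begin{proof}
Make the following replacements in $\phi^H$, using fresh variables each time.
\begin{enumerate}[(i)]
\item Replace each atomic formula $S_\eta(t_1,\dots,t_m)$ by $\exists\vec z\in P\,(\bigwedge_j z_j=t_j\wedge\eta^P(\vec z))$.
\item Replace each quantifier $\exists y\in H$ or $\forall y\in H$ by $\exists s\in P$ or $\forall s\in P$, and the variable $y$ it binds by $d(s)$.
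\item In all terms, replace $\kappa$ by $d(r_0)$ and each $x_i$ by $d(r_i)$.
\end{enumerate}
Now all atomic formulae belong to $\tau_\ST$ and all quantifiers range over $P$. So the result is $\chi^P$ for a $\tau_\ST$-formula $\chi(r_0,\dots,r_n)$; we add conjuncts $r_i=r_i$ if some variable is missing.

Step (i) preserves meaning by the axiom for $S_\eta$, and step (ii) does so by Lemma~\ref{lem:term}. Hence, whenever $r_0,\dots,r_n\in P$ and $d(r_0)=\kappa$,
\[
S_\chi(r_0,\dots,r_n)\leftrightarrow\phi^H(d(r_1),\dots,d(r_n)).
\]
Since $S_\chi$ holds only of elements of $P$, and $d$ maps $P$ onto $H$, we may take $\phi^\exists(\vec x)$ to be
\[
\exists r_0\dots\exists r_n\,\Big(d(r_0)=\kappa\wedge\bigwedge_{i=1}^n d(r_i)=x_i\wedge S_\chi(r_0,\dots,r_n)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Thm.~\ref{Thm:kappa}}

\begin{proof}
By definition, $T^*$ is the common theory of the substructures $H^\M$, for $\M\models T$. In particular it is deductively closed, and (\ref{k1}) is equivalent to (\ref{k2}).

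\begin{description}
\item[$T^*$ is model complete]
By Lemma~\ref{lem:subst} and L\'evy absoluteness, each $H^\M$ satisfies $\forall\vec x\,(\phi\leftrightarrow\phi^\exists)$ for every formula $\phi$. Embeddings preserve existential formulae, so embeddings between models of $T^*$ preserve all formulae.

\item[$T^*$ is a companion of $T$]
By L\'evy absoluteness, $\M$ and $H^\M$ satisfy the same universal sentences. Hence $T^*_\bc=T_\bc$, and in particular $T^*_\forall=T_\forall$. By the method of diagrams, a structure embeds into a model of a theory $U$ if and only if it satisfies $U_\forall$. So every model of either theory embeds into a model of the other.

\item[(\ref{k2}) implies (\ref{k3})]
If $\theta$ is universal and $T_\bc+\theta$ is consistent, then $T\not\vdash\neg\theta$. Take $\M\models T+\theta$. Then $H^\M\models T_\bc+\theta+\psi$.

\item[(\ref{k3}) implies (\ref{k2})]
Write $\psi$ as $\forall\vec x\,\varepsilon(\vec x)$ with $\varepsilon$ existential. Let $\eta(\vec x)$ be $(\neg\varepsilon)^\exists(\vec x)$, and let $\theta$ be the universal sentence $\neg(\psi^\exists)$. Then $T$ proves
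\[
\theta\to\exists\vec x\,\eta(\vec x)\qquad\text{and}\qquad\forall\vec x\,\big(\eta(\vec x)\to\neg\varepsilon(\vec x)\big).
\]
Indeed, by Lemma~\ref{lem:subst} both $\theta$ and $\exists\vec x\,\eta$ are equivalent to $\neg\psi^H$. Moreover $\eta(\vec x)$ says that $\vec x\in H$ and $\varepsilon(\vec x)$ fails in $H$, in which case it fails in $V$ by L\'evy absoluteness.

Both displayed sentences belong to $T_\bc$, and together with $\theta$ they refute $\psi$. So $T_\bc+\theta+\psi$ is inconsistent. By (\ref{k3}), so is $T_\bc+\theta$. Thus $T\vdash\neg\theta$, that is, $T\vdash\psi^H$.\qedhere
\end{description}
\end{proof}

\section{The universal fragment does not suffice}\label{sec:counter}

A model of $T_\forall$ can be so small that it omits all counterexamples to a universal sentence. This is why $T_\forall$ cannot stand in place of $T_\bc$.\footnote{A footnote in \cite{TST} allows complexity to be measured modulo $T$. This does not save the clauses. On that reading $T_\forall$ contains all theorems of $T$, and so contradicts the $\Pi_2$-sentence ``every set injects into $\kappa$'', which is in $T^*$.}

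\begin{proposition}\label{prop:counter}
Let $T\supseteq\ZFC^*_\kappa$ be consistent. There is a universal sentence $\psi$ such that $T\vdash\neg\psi^H$, although $T_\forall+\theta+\psi$ is consistent for every universal $\theta$ consistent with $T_\forall$.
\end{proposition}

\begin{proof}
In $\ZFC^*_\kappa$, let $D$ be the set of $a\in H$ such that $\{a\}$ is $\Sigma_1$-definable in $(H,\in)$ from the parameter $\kappa$. Satisfaction for $\Sigma_1$-formulae is definable in $(H,\in)$, so some $\{\in,\kappa\}$-formula $\phi(x)$ defines $H\setminus D$ there. Let $\psi$ be $\forall x\,\neg\phi^\exists(x)$. As $D$ is countable and $H$ is not, $T$ proves $\neg\psi$. By L\'evy absoluteness it proves $\neg\psi^H$.

Let $\mathcal N\models T_\forall+\theta$ with $\theta$ universal, and extend $\mathcal N$ to a model $\M$ of $T$. The values of the closed terms form a substructure $\mathcal N_0$ of $\mathcal N$, so $\mathcal N_0\models T_\forall+\theta$. These values lie in $H^\M$. They even lie in $D^\M$, because $\emptyset$, $\omega$ and the graphs of the function symbols have bounded definitions in $\M$. So none of them satisfies $\phi^\exists$ in $\M$. Since $\phi^\exists$ is existential, none satisfies it in $\mathcal N_0$. Hence $\mathcal N_0\models\psi$.
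\end{proof}

This $\psi$ satisfies clause (1) of \cite[Thm.~1]{TST} and clause (3) of \cite[Thm.~3]{TST}, yet its negation is in $T^*$. The step of the original argument which fails is \cite[Prop.~3.7(5)]{TST}.

\section{Two absoluteness results}\label{sec:aux}

\subsection{L\'evy absoluteness}

\begin{lemma}[$\ZFC^*_\kappa$]\label{lem:levy}
$H$ is a $\sigma_\kappa$-substructure of $V$. If $\phi(\vec x,\vec y)$ is quantifier free, $\vec a\in H$, and $\phi(\vec a,\vec b)$ holds for some $\vec b$, then it holds for some $\vec b\in H$.
\end{lemma}

\begin{proof}
Suppose $\phi(\vec a,\vec b)$ holds. Let $C$ be the transitive closure of $\{\kappa,\kappa^{<\omega},\vec a\}$, a set of size $\kappa$. Let $F$ be the finite set consisting of $\vec b$ and the values at $(\vec a,\vec b)$ of all terms and subterms in $\phi$. Choose a transitive $A\supseteq C\cup F$, and $X\prec(A,\in)$ of size $\kappa$ with $C\cup F\subseteq X$. Let $\pi$ be the transitive collapse of $X$. Its range is contained in $H$, and it fixes $C$ pointwise, hence also $\vec a$ and the constants.

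Bounded formulae are absolute for $A$ and for the range of $\pi$. So on $X$ the map $\pi$ preserves, in both directions, each $R_\delta$ and the graph of each $f_\delta$. Likewise, for $u\in X$ we have $u\subseteq\kappa^{<\omega}$ if and only if $\pi(u)\subseteq\kappa^{<\omega}$. In that case $u\subseteq C$, so $\pi(u)=u$. Since $S_\chi$ holds only of subsets of $\kappa^{<\omega}$, it too is preserved in both directions. Therefore $\phi(\vec a,\pi(\vec b))$ holds, with $\pi(\vec b)\in H$.

Applied to the formula $y=f_\delta(\vec x)$, this shows that $H$ is closed under $f_\delta$.
\end{proof}

\subsection{Generic absoluteness for $H_{\omega_1}$}

From now on $\kappa=\omega$, so that $H=H_{\omega_1}$. All forcings are sets. We use the following published facts.

\begin{enumerate}[(F1)]
\item (Woodin; \cite[Thms.~2.7.7, 2.7.8]{Larson}.) Let $\gamma$ be Woodin and let $K$ be $V$-generic for the countable stationary tower $\mathbb Q_{<\gamma}$. In $V[K]$ there is an elementary $j:V\to M$ with $M$ transitive, $M$ closed under $\omega$-sequences, and $j(\omega_1^V)=\gamma$.
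\item A Woodin cardinal remains Woodin after any forcing of smaller size \cite{HW}.
\item If $V[K]$ is a generic extension of $V$, and $G\in V[K]$ is $V$-generic for a partial order in $V$, then $V[K]$ is a generic extension of $V[G]$ \cite[Chapters 15, 16]{Jech}.
\item If $G_0\times G_1$ is $V$-generic for a product forcing, then $V[G_0]\cap V[G_1]=V$ \cite[Section I.2]{Solovay}.
\end{enumerate}

In (F1) we have $\gamma=\omega_1^{V[K]}$ and $H^M=H^{V[K]}$, and $j$ fixes every hereditarily countable set of $V$. Therefore $(H^V,\in)\prec(H^{V[K]},\in)$.

\begin{lemma}[Woodin]\label{lem:woodin}
If there are class many Woodin cardinals, then $(H^V,\in)\prec(H^{V[G]},\in)$ for every generic extension $V[G]$.
\end{lemma}

\begin{proof}
We derive $\Sigma_n$-elementarity from the hypothesis by induction on $n$. By (F2), each instance then holds over every generic extension as well. The case $n=0$ follows from transitivity.

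Assume the case $n$. Then $\Sigma_{n+1}$-statements pass upward to generic extensions. For the other direction, let $\phi$ be $\Sigma_{n+1}$ and $\vec a\in H^V$, and suppose $q\in Q$ forces $\phi^H(\vec a)$. Take a Woodin cardinal $\gamma$ with $Q\in V_\gamma$, and $K$ as in (F1). In $V[K]$ the set $\pow{Q}^V$ is countable, so $V[K]$ contains a $V$-generic $G\subseteq Q$ with $q\in G$. Then $\phi(\vec a)$ holds in $H^{V[G]}$. By (F3) and the upward direction over $V[G]$, it holds in $H^{V[K]}$. Since $H^V\prec H^{V[K]}$, it holds in $H^V$.
\end{proof}

\begin{corollary}\label{cor:genabs}
Assume $\ZFC^*_\omega$ and that there are class many Woodin cardinals. For every $\sigma_\omega$-sentence $\psi$, the truth value of $\psi^H$ is the same in $V$ and in all its generic extensions.
\end{corollary}

\begin{proof}
We first check that $\Tot_\delta$ is equivalent to $\Tot_\delta^H$. The forward direction holds because $H$ is closed under $f_\delta$. Conversely, assume $\Tot_\delta^H$. By Lemma~\ref{lem:levy}, no $\vec a$ in $V$ has two solutions to $\delta(y,\vec a)$. To find one, let $Q$ make $\vec a$ hereditarily countable, and let $G_0\times G_1$ be generic for $Q\times Q$. By Lemma~\ref{lem:woodin}, $\Tot_\delta^H$ holds in $V[G_0]$, $V[G_1]$ and $V[G_0\times G_1]$. So there are solutions in $H^{V[G_0]}$ and in $H^{V[G_1]}$, and they coincide. By (F4) this solution is in $V$.

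Consequently each symbol of $\sigma_\omega$, restricted to $H$, has a definition in $(H,\in)$ which does not depend on the model. For $R_\delta$ it is $\delta$. For $f_\delta$ it is $\delta$ or $y=\emptyset$, according as $\Tot_\delta$ holds in $H$ or not. For $S_\chi$ we insert these definitions into its axiom, noting that $P$ is a definable subset of $H$. So there is an $\in$-sentence $\psi_0$ such that our hypotheses prove $\psi^H\leftrightarrow\psi_0^H$. By (F2) this equivalence holds in every generic extension, and Lemma~\ref{lem:woodin} applies to $\psi_0$.
\end{proof}

\end{document}
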